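\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}
\newcommand{\CT}{\mathcal T}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\ot}{\otimes}
\newcommand{\lp}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}

\begin{document}

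\title[Temperley-Lieb analogues]{Temperley-Lieb analogues for the higher dimensional representations of quantum $\fsl_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be the module of highest weight $n\ge2$ for quantum $\fsl_2$. For generic $q$ we present the endomorphism algebra of $V^{\ot r}$, for all $n$ and $r$, as a quotient of the braid group algebra: one explicit relation on four strands has to be added to those on three strands. We also determine the exact number of strands needed for the defining relations over any field and at any $q$ with $[n]!\neq0$. This number is four, except in an explicit range of roots of unity, where it may be as large as $n+2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be the Weyl module of highest weight $n$ for $\mathcal U_q(\fsl_2)$, and let $E_r=\End_{\mathcal U_q(\fsl_2)}(V^{\ot r})$. Over the field $\CK=\C(q^{1/2})$, this algebra is a quotient of the group algebra of the $r$-string braid group \cite{LZ1}. For $n=1$ it is the Temperley-Lieb algebra. For $n=2$, Lehrer and Zhang \cite{LZ2} imposed a relation on four strands on the BMW algebra, and proved that $E_r$ is the largest semisimple quotient of the resulting algebra $P_r(q)$. They showed in \cite{LZ3} that the two algebras coincide over $\CK$, and in \cite{LZ4} they extended this to all orthogonal groups. The last problem of \cite{LZ2} asks for a corresponding theory when $n>2$.

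For general $n$, the algebra $E_r$ is cellular when $[n]!$ is invertible \cite{ALZ}. Flores and Peltola \cite{FP} found generators for it in the semisimple case, and relations for some special tensor products. The work closest to the present one is that of Cramp\'e, Poulain d'Andecy, Vinet and Zaimi \cite{CPVZ}, who gave a presentation of $E_3$ for all $n$ and generic $q$. They expected that $E_r$ is defined by relations on a bounded number of strands, and left open the problem of finding these relations.

We solve this problem. Over $\CK$, the relations on three strands, together with one explicit relation $\Phi=0$ on four strands, define $E_r$ for all $n$ and $r$ (Theorem \ref{explicit}). Relations on four strands still suffice over any commutative ring in which $[2n]!$ is invertible, although $E_r$ need not be semisimple there.

It is natural to expect four strands to suffice in the whole range treated in \cite{ALZ}. This is false, and Theorem \ref{main} gives the correct number in every case. Over a field, let $\ell>n$ be the least positive integer with $[\ell]=0$. The number of strands needed is
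\[
\max\left\{4,\left\lceil\frac{\ell-1}{\ell-2-n}\right\rceil\right\}\ \text{ if }n+3\le\ell<\infty,\qquad 4\ \text{ otherwise.}
\]
As an application we answer the questions of \cite{LZ2} on the freeness and cellularity of $P_r(q)$.

The method is to replace all but the last factor of $V^{\ot r}$, by Morita equivalence, with a tensor power of the two-dimensional module. This turns $E_r$ into a boundary seam algebra \cite{MRR}, which is a quotient of the blob algebra of Martin and Saleur \cite{MS}. The essential relation of the blob algebra then follows from a statement about generators, proved in \S\ref{gens}. At small roots of unity some tilting modules are missing from $V^{\ot r}$, and \S\ref{small} deals with these.

\section{The algebras and their relations}

\subsection{The setup}
Throughout, $n\ge2$, and $R$ is a commutative ring with a unit $q^{1/2}$ such that $[n]!$ is invertible, where $[a]=q^{a-1}+q^{a-3}+\dots+q^{1-a}$. Put
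\[
\chi_a=q^{a+1}+q^{-a-1},\qquad \chi=\chi_n.
\]
If $R$ is a field, $\ell$ is the least positive integer with $[\ell]=0$, or $\infty$ if there is none. Thus $\ell>n$.

Let $\CT$ be the closure under direct sums and summands of the Temperley-Lieb category over $R$. Its generating object is denoted by $X$, and the cup-cap endomorphism of $X\ot X$ by $f$. A loop has value $-[2]$, and a crossing is $q^{1/2}+q^{-1/2}f$. We write tensor products of objects by juxtaposition. If $[a]!$ is invertible, $V_a$ is the image of the Jones-Wenzl projector $p_a\in\End(X^a)$. Put $V=V_n$. By \cite[\S3]{ALZ} we may take
\[
E_r=\End_\CT(V^r).
\]
The morphisms between products of objects $V_a$ have a basis consisting of the planar diagrams in which no arc has both ends on the same projector. We write $g_i$ for the braiding of the factors $i,i+1$ of $V^r$. Its eigenvalues are
\[
\theta_j=(-1)^{n-j}q^{j(j+1)-n(n+2)/2}\qquad(0\le j\le n),
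\]
where generically $\theta_j$ belongs to the summand $V_{2j}$ of $V^2$.

For an object $Z$, let $\add Z$ be the category of summands of finite sums of copies of $Z$. Put $\CT_k=\add V^k$ and $\CT[c]=\add X^c$. Since $[2]$ is a unit, $\CT[c-2]\subseteq\CT[c]$.

\subsection{Relations on $d$ strands}

\begin{definition}
The algebra $A_r^{(d)}$ is generated by one copy of $E_k$ for each interval of length $k\le d$ in $\{1,\dots,r\}$. The copy attached to an interval is identified with its natural image in the copy attached to any larger interval, and the copies attached to disjoint intervals commute. Let $\eta:A_r^{(d)}\to E_r$ be the natural map. We say that the algebras $E_r$ are \emph{defined on $d$ strands} if $\eta$ is an isomorphism for all $r$.
\end{definition}

By induction on $r$, this holds if and only if
\begin{equation}\label{step}
\eta:A_{m+1}^{(m)}\longrightarrow E_{m+1}\ \text{ is an isomorphism for all }m\ge d.
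\end{equation}

\begin{thm}\label{main}
\begin{enumerate}
\item If $[2n]!$ is invertible in $R$, the algebras $E_r$ are defined on four strands.
\item Let $R$ be any field with $\ell>n$. The least $d$ such that the $E_r$ are defined on $d$ strands is
\[
d(n,\ell)=\begin{cases}\max\left\{4,\left\lceil\dfrac{\ell-1}{\ell-2-n}\right\rceil\right\}&\text{if }n+3\le\ell<\infty,\\[2ex]
4&\text{if }\ell\in\{n+1,\,n+2,\,\infty\}.\end{cases}
\]
\end{enumerate}
\end{thm}

\subsection{The generic presentation}
Take $R=\CK$. For an interval $I$ of length $2$ or $3$, let $C_I\in A_r^{(3)}$ be the Casimir operator of the factors in $I$. It acts as $\chi_a$ on the summands $V_a$ of their product, and $-C_I$ is a loop labelled $X$ which encircles these factors. Define
\begin{gather*}
C_{13}=g_2C_{12}g_2^{-1},\qquad C_{24}=g_3C_{23}g_3^{-1},\qquad C_{14}=g_3C_{13}g_3^{-1},\\
C_{124}=g_3C_{123}g_3^{-1},\qquad C_{134}=g_2C_{124}g_2^{-1},\\
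\Gamma=\chi^{-1}\left(C_{123}C_{34}+q^{-1}C_{124}+q\,g_3^{-1}C_{123}g_3\right)-C_{12},
\end{gather*}
and
\begin{equation}\label{Phi}
\begin{aligned}
\Phi={}&C_{13}C_{24}-q^2C_{12}C_{34}-q^{-2}C_{14}C_{23}+[2]\Gamma\\
&-\chi(C_{123}+C_{124}+C_{134}+C_{234})\\
&+\chi^2(qC_{12}+qC_{34}+q^{-1}C_{23}+q^{-1}C_{14})-\chi^4.
\end{aligned}
\end{equation}
The expression (\ref{Phi}) comes from a known relation in the skein algebra of the five-punctured sphere (cf. \cite{CL}). The point of the next result is that no other relation is needed.

\begin{thm}\label{explicit}
Over $\CK$, for all $n\ge2$ and $r\ge4$, the map $\eta:A_r^{(3)}\to E_r$ is surjective, and its kernel is generated by $\Phi$.
\end{thm}

For $n=2$, the algebra $A_r^{(3)}$ is the BMW algebra of \cite{LZ2}. For general $n$ it is described by \cite[Theorem 2.2]{CPVZ}, as follows. Start with the braid group algebra and impose $\prod_j(g_1-\theta_j)=0$. Then $C_{i,i+1}$ is a polynomial in $g_i$, and the projection $e$ to the $\theta_0$-eigenspace of $g_1$ is a polynomial in $g_1$. Put $C'=g_1C_{23}g_1^{-1}$, and define $z$ and $C_{123}$ by
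\[
z=\chi(C_{123}+\chi)=\frac{qC_{12}C_{23}-q^{-1}C_{23}C_{12}}{q-q^{-1}}+[2]C'.
\]
The remaining relations of $A_r^{(3)}$ state that $C_{123}$ commutes with $g_1$ and $g_2$, that $eC_{23}e=\chi^2[2]^{-1}e$, and that
\begin{multline*}
z(qC_{12}+q^{-1}C_{23}+qC')-q^2C_{12}^2-q^{-2}C_{23}^2-q^2C'^2-qC_{12}C_{23}C'\\
=C_{123}(C_{123}+\chi^3)+3\chi^2-[2]^2.
\end{multline*}
Adding $\Phi=0$ therefore gives a complete presentation of $E_r$. Our proofs do not use this description of $A_r^{(3)}$.

\section{Some generators for endomorphism algebras}\label{gens}

\subsection{The blob algebra}
Draw $V_a$ as a band of $a$ strands between two projectors. An \emph{opening} of the band is obtained by cutting its outermost strand and leading the two ends aside. The formula for the partial trace of $p_a$ gives the following rules.
\begin{equation}\label{rules}
\parbox{0.82\textwidth}{Joining the two ends of an opening removes it. Joining the adjacent ends of two successive openings gives $-[a+1]/[a]$ times a single opening.}
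\end{equation}
Let $D_j$ be the diagram in which the $j$ outermost strands are cut at once.

\begin{lem}\label{open}
For $j\le a$, the composite of $j$ successive openings is a unit multiple of $D_j$, plus a combination of diagrams obtained from the $D_i$ with $i<j$ by inserting arcs between free ends.
\end{lem}
\begin{proof}
Place an opening above $D_j$, where $1\le j<a$, and expand the projector between them. Apart from the identity, a term survives only if it has a single cup, in position $(1,2)$, and a single cap, in position $(i,i+1)$ with $i\le j$. The identity and the terms with $i<j$ contain an arc between free ends. The term with $i=j$ gives $D_{j+1}$, and its coefficient is $\pm[a-j]/[a]$ (see \cite{Mo}). Now use induction.
\end{proof}

The blob algebra $\Bl_L$ is generated by $\End(X^L)$ and an element $b$ which commutes with $\End(X^{L-1})\ot1$ and satisfies
\[
b^2=-\frac{[n+1]}{[n]}\,b,\qquad (1\ot f)\,b\,(1\ot f)=1\ot f.
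\]
It has the well known basis of blob diagrams \cite{MS}. Cutting each blob open, we view a diagram with $j$ blobs as a planar diagram with $2j$ ends on a wall at the right, no two of which are joined by an arc. Diagrams are multiplied by stacking, subject to (\ref{rules}) with $a=n$.

Let $F_j$ be the span of the diagrams with at most $j$ blobs. As a bimodule over $\End(X^L)$, the space $F_j/F_{j-1}$ is the quotient of $\Hom(X^L,X^LX^{2j})$ by the diagrams with an arc between two of the last $2j$ ends.

Replacing the wall by $V$, and blobs by openings, defines a homomorphism $\Bl_L\to\End(X^LV)$. Denote its kernel by $\CJ$. The next lemma is a form of the presentation of the seam algebra (cf. \cite{MRR,LS,PZ}).

\begin{lem}\label{seam}
The map $F_n\to\End(X^LV)$ is bijective. There is an element $\kappa\in\Bl_{n+1}$ such that $\CJ$ is generated by $1\ot\kappa\in F_{n+1}$ for every $L>n$.
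\end{lem}
\begin{proof}
For $j\le n$, diagrams with $j$ blobs correspond bijectively to basis diagrams of $\End(X^LV)$ in which $n-j$ strands join the two copies of $V$. By Lemma \ref{open} the map on $F_n$ is triangular, with units on the diagonal.

Let $K_j$ be the unique diagram of $\Bl_j$ with $j$ blobs. Up to a unit, any diagram with $j$ blobs is $x(1\ot K_j)y$ for Temperley-Lieb diagrams $x,y$. Further, $K_{j+1}$ lies in the ideal generated by $1\ot K_j$. Let $\kappa$ be the element of the kernel which is congruent to $K_{n+1}$ modulo $F_n$. Then $F_n$ spans $\Bl_L$ modulo the ideal generated by $1\ot\kappa$, and the result follows.
\end{proof}

\subsection{Polygons}
Suppose that two ovals meet in four points, forming a cross with arms $1,2,3,4$ in cyclic order. The arms may carry openings, or encircle bands. Write $\lp I$ for the simple loop formed from the arms in $I$. Resolving the four crossings gives
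\begin{equation}\label{cross}
\begin{aligned}
\lp{13}\lp{24}={}&[2]\lp{1234}+q^2\lp{12}\lp{34}+q^{-2}\lp{14}\lp{23}\\
&+\lp1\lp{234}+\lp2\lp{134}+\lp3\lp{124}+\lp4\lp{123}\\
&+q\lp{12}\lp3\lp4+q\lp{34}\lp1\lp2\\
&+q^{-1}\lp{23}\lp1\lp4+q^{-1}\lp{14}\lp2\lp3+\lp1\lp2\lp3\lp4.
\end{aligned}
\end{equation}
If the other oval lies on top, $q$ is replaced by $q^{-1}$.

Draw $Z=V_{a_1}\cdots V_{a_t}$ as $t$ vertical bands placed in order around a cylinder. For $I\subseteq\{1,\dots,t\}$, let $E_I\subseteq\End(Z)$ be the copy of $\End(\prod_{i\in I}V_{a_i})$ supported in the convex hull of the bands in $I$. It is conjugate by a braid to a copy on consecutive factors. Define $c_I\in E_I$ by opening each band in $I$ once, at the same height, and joining the ends along the polygon with vertex set $I$. Thus $c_{\{i\}}=1$. The next lemma is modelled on the generation of skein algebras by simple curves \cite{Bu,PS}.

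\begin{lem}\label{polygon}
\begin{enumerate}
\item The $c_I$ with $|I|\le3$ generate $\End(Z)$. This remains true if the last band is replaced by the wall of the blob algebra.
\item Let $i<j<k$. If $\chi_{a_j}$ is a unit, or if $a_t=1$, then $c_{ijk}$ lies in the subalgebra generated by the $E_I$ with $|I|=2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma \ref{open}, the algebra is spanned by tangles in the cylinder which are attached to successive openings of the bands. View such a tangle from above, with the openings of each band spread along the boundary circle in order of height. We use induction on the number of openings.

We may resolve all crossings, and by (\ref{rules}) we may assume that no arc has both ends on one band. Shade the regions alternately, so that the gap in each opening is shaded. The shaded regions are polygons $I_1,\dots,I_h$ with disjoint interiors, having one corner for each opening. The picture of $c_{I_1}\cdots c_{I_h}$ differs from the given one only by crossings among ends at a common band. One smoothing of such a crossing lowers the number of openings. Modulo tangles with fewer openings, the product is therefore a unit multiple of the given diagram. Hence the $c_I$ generate.

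If $|I|\ge4$ and $i<j<k$ are the first elements of $I$, apply (\ref{cross}) to $c_{ik}c_{I\setminus\{i,k\}}$. This expresses $[2]c_I$ in terms of smaller polygons.

(2) Put $a=a_j$. One of $c_{ij}c_{jk}$ and $c_{jk}c_{ij}$ has a picture without crossings. The other is a cross whose arms are $i$, the two openings of $j$, and $k$. By (\ref{cross}) and (\ref{rules}), it is a combination of the first product, of the $c_I$ with $|I|\le2$, and of $c_{ijk}$, which has coefficient
\[
2-\frac{[2][a+1]}{[a]}=-\frac{\chi_a}{[a]}.
\]
This proves the first case.

If $a_t=1$, then one of $c_{it}c_{jt}$ and $c_{jt}c_{it}$ equals $c_{ijt}$. Let $k<t$. By the mirror image of Lemma \ref{seam}, $\End(V_{a_k}XX)$ is generated by $1$ and $1\ot f$ as a bimodule over $\End(V_{a_k}X)$. Bend the last strand aside. We find that an opening of the band $k$ lies in the $E_{\{k,t\}}$-bimodule generated by an arc and an opening of the band $t$. So $c_{ijk}$ lies in the $E_{\{k,t\}}$-bimodule generated by $c_{ij}$ and $c_{ijt}$.
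\end{proof}

Since the braidings lie in the copies of $E_2$, part (1) shows that $\eta:A_r^{(d)}\to E_r$ is surjective for $d\ge3$.

\begin{cor}\label{gen}
Let $Z$ be a product of objects $V_a$. If $Z$ ends with $X$, or if $\chi$ is a unit, then $\End(VVZ)$ is generated by $E_2\ot1$ and $1\ot\End(VZ)$.
\end{cor}
\begin{proof}
The subalgebra they generate contains $g_1$, and hence every $E_I$ with $I\not\supseteq\{1,2\}$. It also contains $E_{\{1,2\}}$. Now apply Lemma \ref{polygon}.
\end{proof}

\section{Reduction to the blob algebra}

\subsection{The setup}\label{setup}
Fix $m\ge3$ and put $L=nm$. Let $A$ be $A_{m+1}^{(m)}$, or a quotient of it through which $\eta$ factors.

Each $Y\in\CT_m$ is the image of an idempotent matrix $e_Y$ over $E_m$, which we place on the first $m$ strands. Define a category $\CA$ with the objects of $\CT_m$ by $\CA(Y,Y')=e_{Y'}\mathrm{Mat}(A)e_Y$. In the same way $\Bl_c$ defines a category $\CB$ with the objects of $\CT[c]$. Put $\CE(Y,Y')=\Hom(YV,Y'V)$. Then $\eta$ gives a full functor $\CA\to\CE$, which we wish to prove faithful.

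Let $k<m$, $Z\in\CT_{m-k}$ and $Y,Y'\in\CT_k$. Any $x\in\CE(Y,Y')$ is a matrix over $E_{k+1}$, and so defines a morphism $1_Z\ot x\in\CA(ZY,ZY')$. We call this a \emph{local morphism of level $k$}. Identities in $\CE$ remain valid for the corresponding local morphisms. By Lemma \ref{polygon}(1), $\CA$ is generated by $\CT_m$ and the local morphisms of level $2$.

The element $b$ defines endomorphisms $b_W$ of $WX$, in $\CB$ and in $\CE$, which are natural in $W$. To lift them to $\CA$, we shall choose an object $W'$ with $W'X\in\CT_2$, and put
\[
W_0=V^{m-2}W',\qquad \beta=1_{V^{m-2}}\ot b_{W'}\in\CA(W_0X,W_0X).
\]
The key property is the following.
\begin{equation}\label{natural}
\beta\text{ commutes with }\End(W_0)\ot1_X.
\end{equation}
If $m\ge4$, then $\beta$ commutes with $E_2\ot1$, since the strands involved are disjoint. It also commutes with $1_V\ot\End(V^{m-3}W')\ot1_X$, since this is a local identity. Thus (\ref{natural}) holds whenever $m\ge4$ and
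\begin{equation}\label{generated}
E_2\ot1\ \text{ and }\ 1_V\ot\End(V^{m-3}W')\ \text{ generate }\End(W_0).
\end{equation}

Given (\ref{natural}), $\beta$ extends uniquely to a family $\beta_W\in\CA(WX,WX)$ which is natural in $W\in\add W_0$, and $\eta(\beta_W)=b_W$. Write $\kappa$ in terms of the generators of $\Bl_{n+1}$, and let $\kappa_W$ be the endomorphism of $WX^{n+1}$ obtained by substituting $\beta_{WX^n}$ for $b$. Consider the relations
\begin{gather}
\beta_W^2=-\frac{[n+1]}{[n]}\beta_W,\tag{R1}\\
(1_W\ot f)\beta_{WX}(1_W\ot f)=1_W\ot f,\tag{R2}\\
\kappa_W=0.\tag{R3}
\end{gather}
By naturality, each of these passes from $W$ to every object of $\add W$.

\begin{lem}\label{criterion}
Suppose that $\CT_m=\CT[L]$, that $\add W_0=\CT[L-1]$, and that \eqref{natural} holds. Suppose also that \textup{(R1), (R2), (R3)} hold on $\CT[L-1]$, $\CT[L-2]$, $\CT[L-n-1]$ respectively, and that $\CT_m$ and the $\beta_W$ generate $\CA$. Then $\eta:A\to E_{m+1}$ is an isomorphism.
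\end{lem}
\begin{proof}
The assignment $b\mapsto\beta_{X^{L-1}}$ defines a surjection $\Bl_L\to\CA(X^L,X^L)$. By Lemma \ref{seam} it kills $\CJ$, which is the kernel of its composite with $\eta$. Hence $\eta$ is injective on $\CA(X^L,X^L)$. This suffices, since $\add X^L=\CT_m$.
\end{proof}

\subsection{The case where $[2n]!$ is invertible}
The Clebsch-Gordan formula now holds for $V_aV_{a'}$ whenever $a+a'\le2n$. Therefore $\CT_2=\CT[2n]$ and $\add(VX^{n-1})=\CT[2n-1]$. It follows that
\begin{equation}\label{morita}
\add(V^kX^c)=\CT[nk+c]\quad(c\ge n-1),\qquad\CT_k=\CT[nk]\quad(k\ge2).
\end{equation}
Take $W'=X^{2n-1}$.

\begin{prop}\label{good}
If $[2n]!$ is invertible, $m\ge3$, and \eqref{natural} holds, then $\eta:A\to E_{m+1}$ is an isomorphism.
\end{prop}
\begin{proof}
For $W=V^{m-2}X^c$, with $c=2n-1$, $2n-2$ and $n-1$ respectively, the three relations are local identities of level $2$. By (\ref{morita}) they hold in the required ranges. By Lemma \ref{seam}, the local morphisms of level $2$ are generated by $\CT_2$ and $b_{W'}$. So Lemma \ref{criterion} applies.
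\end{proof}

For $m\ge4$, Corollary \ref{gen} gives (\ref{generated}). In view of (\ref{step}), this proves Theorem \ref{main}(1).

\section{The case $n<\ell\le2n$}\label{small}

In this section $R$ is a field with $n<\ell\le2n$. We take $m\ge4$ and $A=A_{m+1}^{(m)}$, and put
\[
s=\ell-2-n\ge-1.
\]

\begin{prop}\label{bad}
If $s\le0$, or if $sm\ge\ell-1$, then $\eta:A\to E_{m+1}$ is an isomorphism.
\end{prop}

\subsection{Basic facts about tilting modules}\label{tilting}
The category $\CT$ is that of tilting modules for quantum $\fsl_2$. The following facts are standard, and hold in any characteristic (see \cite{An,STWZ}).

The indecomposable objects are the $T(\lambda)$, $\lambda\ge0$, and $T(\lambda)=V_\lambda$ for $\lambda\le\ell-1$. The product $T(\lambda)T(\mu)$ is the sum of $T(\lambda+\mu)$ and objects of lower weight. For $a,a'\le\ell-1$ we have
\begin{equation}\label{cg}
V_aV_{a'}\cong\bigoplus_{c=|a-a'|}^{\min(a+a',\,2\ell-4-a-a')}V_c\ \oplus\ \bigoplus_{c=\ell-1}^{a+a'}T(c),
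\end{equation}
where $c\equiv a+a'\pmod2$ in both sums.

Sums of objects $T(\lambda)$ with $\lambda\ge\ell-1$ are called \emph{negligible}. They form the tensor ideal generated by $\St=V_{\ell-1}$. The negligible objects of $\CT[c]$ form the category $\CN[c]=\add(\St\,X^{c-\ell+1})$. The quotient of $\CT$ by the morphisms which factor through negligible objects is semisimple, and its fusion rule is the first sum in (\ref{cg}).

If $\Hom(T(\lambda),T(\mu))\neq0$, then $\lambda+1\equiv\pm(\mu+1)\pmod{2\ell}$; this is the linkage principle. For $\lambda\le\ell-2$ put $\lambda^*=2\ell-2-\lambda$. Up to scalars there is exactly one non-zero map in each direction between $V_\lambda$ and $T(\lambda^*)$.

A \emph{cover} of $Y$ is a map $\pi:P\to Y$, with $P$ negligible, through which every map from a negligible object to $Y$ factors. A \emph{hull} $\iota:Y\to Q$ is defined dually. By adjunction, covers and hulls are preserved by tensoring with any object.

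\begin{lem}\label{hull}
The non-zero maps $T(\lambda^*)\to V_\lambda$ and $V_\lambda\to T(\lambda^*)$ are a cover and a hull.
\end{lem}
\begin{proof}
By adjunction, the evaluation map $\St\,\St\,V_\lambda\to V_\lambda$ is a cover. The summands of its source have weights between $\ell-1$ and $2\ell-2+\lambda$. The only weight in this range which is linked to $\lambda$ is $\lambda^*$. The second assertion is dual.
\end{proof}

Let $k\ge2$ and $j\in\{0,1\}$, or let $k\ge3$ and $j=2$. Define $\CC(k,j)$ to be the additive category generated by $\CN[nk-j]$ and those $V_\lambda$ with $\lambda\le\ell-2$ and $\lambda\equiv nk-j\pmod 2$ which satisfy
\[
\lambda\le sk-j\quad(k\text{ even}),\qquad\ell-2-\lambda\le sk-j\quad(k\text{ odd}).
\]
By (\ref{cg}) we have $\add(V\,\St)=\add(X^n\St)$. In the semisimple quotient, $V\cong V_{\ell-2}V_s$ and $V_{\ell-2}V_\lambda\cong V_{\ell-2-\lambda}$. These facts and the fusion rule give
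\begin{equation}\label{classes}
\begin{gathered}
\CT_k=\CC(k,0),\qquad\add\bigl(V\,\CC(k,j)\bigr)=\CC(k+1,j),\\
\CC(k,j+1)\,X\subseteq\CC(k,j).
\end{gathered}
\end{equation}

\subsection{The blob generator}
Take
\[
W'=\St\,X^{2n-\ell}\oplus X^{2s-1},
\]
where the second summand is omitted if $s\le0$. Then $\add W'=\CC(2,1)$ and $\add W_0=\CC(m,1)$.

\begin{lem}
The assertion \eqref{generated} holds.
\end{lem}
\begin{proof}
Let $G$ be the subalgebra generated. Call a pair $Y,Y'$ in $\CC(m-1,1)$ \emph{full} if all morphisms between $VY$ and $VY'$ are matrices over $G$. Corollary \ref{gen} applies to each of the two summands of $W'$. Indeed both end with $X$ unless $\ell=2n$, and in that case $\chi[n+1]=[2n+2]\neq0$. Hence pairs of negligible objects are full, and so are pairs of non-negligible indecomposable objects.

It remains to treat $Y=V_a$ with $a\le\ell-2$, and $Y'$ negligible. If $a^*\le n(m-1)-1$, then $T(a^*)\in\CC(m-1,1)$, and the pair is full by Lemma \ref{hull}. Since $a^*\le4n-2$, the only other possibility is that $m=4$ and $a^*\ge3n+1$. Then $a+n\le2\ell-3-2n\le\ell-3$, so that $VV_a$ is a sum of objects $V_\lambda$ with $\lambda\le\ell-3$.

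By (\ref{cg}), each such $V_\lambda$ is also a summand of $VV_{a'}$, where
\[
a'=\min(\lambda+n,\ 2\ell-4-\lambda-n).
\]
We have $a\le a'\le\ell-2$, so that $V_{a'}\in\CC(3,1)$. Moreover
\[
(a')^*=\max(2\ell-2-\lambda-n,\ \lambda+n+2)\le3n-1.
\]
Thus the pairs $V_a,V_{a'}$ and $V_{a'},Y'$ are full. As this holds for each $\lambda$, the pair $V_a,Y'$ is full.
\end{proof}

We therefore have the natural family $\beta_W$ for $W\in\CC(m,1)$. By naturality,
\begin{equation}\label{local}
\beta_{V^{m-3}W}=1_{V^{m-3}}\ot b_W\qquad\text{for }W\in\CC(3,1).
\end{equation}
It follows from (\ref{classes}) that (R1) holds on $\CC(m,1)$, and (R2) on $\CC(m,2)$.

For the rest of this section put
\[
a=\ell-3-3s=3n+3-2\ell.
\]
The indecomposable objects of $\CT[3n-1]$ which are missing from $\CC(3,1)$ are the non-negligible $V_c$ with $c\le a$. Those of $\CT[3n]$ which are missing from $\CT_3$ are the non-negligible $V_\mu$ with $\mu\le a-1$.

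\begin{lem}\label{three}
The full subcategory of $\CB$ on $\CT_3$ is generated by $\CT_3$ and the $b_W$ with $W\in\CC(3,1)$. Hence $\CA$ is generated by $\CT_m$ and the $\beta_W$.
\end{lem}
\begin{proof}
By Lemma \ref{polygon}(1) this subcategory is generated by $F_1$. So it suffices to consider a non-zero composite $x\,b_W\,y:Y\to Y'$, where $x,y$ are morphisms of $\CT$, the objects $Y,Y'\in\CT_3$ are indecomposable, and $W=V_c$ is missing from $\CC(3,1)$.

We have $c^*=3n+1-a-c$, which is at most $3n-1$ unless $c=a=0$. Apart from that case, if $Y$ or $Y'$ is negligible, Lemma \ref{hull} and naturality allow us to replace $W$ by $T(c^*)\in\CC(3,1)$. If neither is negligible, then $c=a$ and $Y=Y'=V_{a+1}$. If $c=a=0$, then $b_W$ is itself an endomorphism of $V_{a+1}\in\CT_3$.

We are thus reduced to the endomorphisms of $V_{a+1}$ which lie in $F_1$. These arise from $\End(V_{a+1}X)$ by closing the last strand with a blob. That algebra is spanned by the identity and a map which factors through $V_{a+2}\in\CC(3,1)$. This proves the first statement. The second follows from (\ref{local}) and Lemma \ref{seam}.
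\end{proof}

\subsection{The case $sm\ge\ell-1$}
Here $s\ge1$, and $\CC(m,j)=\CT[L-j]$ for $j\le2$. To apply Lemma \ref{criterion}, we need only verify (R3).

Take $\CB$ on the objects of $\CT[3n]$. By (R1) and (R2) there is a functor $\psi:\CB\to\CA$ with $\psi(Y)=V^{m-3}Y$ and $\psi(b_W)=\beta_{V^{m-3}W}$. By Lemma \ref{three} and (\ref{local}), its restriction to the objects of $\CT_3$ factors through $\CE$. So $\psi$ kills $\CJ$ between such objects.

We claim that $\psi$ kills $\CJ\cap F_{n+1}$ between any two indecomposable objects $Y,Y'$ of $\CT[3n]$. By Lemma \ref{seam}, this bimodule is isomorphic to $F_{n+1}/F_n$, and so is a quotient of $\Hom(Y,Y'X^{2n+2})$. Suppose that one of the two objects is a missing $V_\mu$.

If the other is negligible, every element factors through the cover or hull $T(\mu^*)$. This object lies in $\CT_3$, because $\mu^*=3n+1-a-\mu$ and $a\ge1$. If the other is a non-negligible $V_{\mu'}$, then
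\[
\mu+\mu'\le(a-1)+(\ell-2)=2n-2-s<2n+2.
\]
Every diagram then has an arc between two ends on the wall, so the space is zero. The claim follows.

In particular (R3) holds for $W=V^{m-3}X^{2n-1}$. Since $n\le\ell-2$, each $T(\lambda)$ is a summand of $V\,T(|\lambda-n|)$. Hence $\add W=\CT[L-n-1]$, and Proposition \ref{bad} is proved in this case.

\subsection{The case $s\le0$}
Here $\CC(m,j)=\CN[L-j]$ for $j=1,2$. By (\ref{local}), the relation (R3) is a local identity for $W=V^{m-3}W'$, and so holds on $\CN[L-n-1]$. By Lemma \ref{three}, the full subcategory of $\CA$ on $\CN[L]$ is generated by $\CN[L]$ and the $\beta_W$. We first show that $\eta$ is faithful on this subcategory, using the standard device of intermediate extension.

Fix $P_0\in\CN[L]$, and let $N=\CA(P_0,-)$. Every $\lambda^*$ satisfies $\lambda^*\le2n+2\le L-n$. Taking parity into account, we see that for $0\le j\le n+1$ each object of $\CT[L-j]$ has a cover and a hull in $\CN[L-j]$. For $Y\in\CT[L]$ choose a cover $\pi:P\to Y$ and a hull $\iota:Y\to Q$ in $\CN[L]$, and put
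\[
\widetilde N(Y)=\operatorname{Im}\bigl(N(\iota\pi):N(P)\to N(Q)\bigr).
\]
A morphism lifts to covers and extends to hulls, and the induced map on these images does not depend on the lift or the extension. So $\widetilde N$ is a functor on $\CT[L]$. It is independent of the choices, and agrees with $N$ on $\CN[L]$.

Let $j\in\{1,2,n+1\}$ and $W\in\CT[L-j]$, with cover $P$ and hull $Q$ in $\CN[L-j]$. We may compute $\widetilde N(WX^j)$ using $PX^j$ and $QX^j$. For $j=1$, naturality shows that $\beta_Q$ preserves $\widetilde N(WX)\subseteq N(QX)$, and that its restriction is natural in $W$. The relations (R1)--(R3) are inherited from $N(QX^j)$.

Therefore $\widetilde N$ is a representation of $\CB$ on which $\CJ$ vanishes. Suppose that $x\in\CA(P_0,P)$ has $\eta(x)=0$, where $P\in\CN[L]$. An expression for $x$ in the above generators defines an element of $\CJ$, so that $x$ acts as zero on $N(P_0)$. Applying $x$ to $1_{P_0}$, we get $x=0$.

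If $s=-1$, then $\CT_m=\CN[L]$ and we are done. Suppose $s=0$. Then $\CT_m$ has one more indecomposable object $V_\lambda$, where $\lambda=0$ for even $m$ and $\lambda=n=\ell-2$ for odd $m$. Let $T=T(\lambda^*)$, with cover $\pi$ and hull $\iota$. By Lemma \ref{three}, for $P\in\CN[L]$,
\begin{equation}\label{drag}
\CA(P,V_\lambda)=\pi\,\CA(P,T),\qquad\CA(V_\lambda,V_\lambda)=R\cdot1+\pi\,\CA(T,T)\,\iota.
\end{equation}

The map $1_{\St}\ot\pi$ is a cover of a negligible object, and so splits. Let $K$ be its kernel. By adjunction we obtain $\partial:\St\,K\to T$ with $\pi\partial=0$, such that every map from a negligible object to $T$ which is killed by $\pi$ factors through $\partial$. The summands of $\St\,K$ have weights at most $2\ell-2+\lambda^*$, and we may discard those not linked to $\lambda$. The remaining weights are at most $2\ell\le4n$ for even $m$, and at most $3\ell-2\le5n$ for odd $m$. So we may take $\partial$ in $\CN[L]$.

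Now let $w\in\CA(P,T)=\CE(P,T)$ satisfy $\eta(\pi w)=0$. By adjunction $w=\partial w'$ in $\CE$, and hence in $\CA$. Thus $\pi w=0$. So $\eta$ is injective on $\CA(P,V_\lambda)$, and dually on $\CA(V_\lambda,P)$.

Let $\varepsilon\in E_m$ project onto a maximal negligible summand of $V^m$, and let $I=\ker\eta$. We have shown that $I\varepsilon=\varepsilon I=0$. Since $V_\lambda V$ is not negligible, (\ref{drag}) also gives $I\subseteq A\varepsilon A$. Hence $I^2=0$, and idempotents of $A$ are equivalent whenever their images are.

Let $V_\nu$ be the non-negligible indecomposable object of $\CT_{m+1}$. All the others are summands of $\varepsilon V^{m+1}$. Both $V_\nu$ and $T(\nu^*)$ lie in $\CT_{m-1}$. Choose idempotents for them, and a cover and hull between them, in $E_{m-1}$. Map these to $A$ by $x\mapsto x\ot e_0$, where $e_0\in E_2$ projects onto $V_0$. This gives elements $e,e^*,\pi',\iota'$ of $A$ with $\pi'\iota'=0$.

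The ideal $I$ is generated by $eIe\subseteq eA\varepsilon Ae$. Since $\eta$ is injective on $A\varepsilon$ and $\varepsilon A$, Lemma \ref{hull} gives
\[
eA\varepsilon Ae=\pi'(e^*Ae^*)\iota'=R\,\pi'\iota'=0.
\]
This completes the proof of Proposition \ref{bad}.

\section{Lower bounds}

If $2n<\ell<\infty$, then $4(\ell-2-n)\ge\ell-1$, so that $d(n,\ell)=4$. Theorem \ref{main}(1) and Proposition \ref{bad} therefore show that the $E_r$ are always defined on $d(n,\ell)$ strands. The next two results complete the proof of Theorem \ref{main}.

\begin{prop}
Over any field with $\ell>n$, the map $\eta:A_4^{(3)}\to E_4$ is not injective.
\end{prop}
\begin{proof}
Work first over $R_0=\Z[q^{\pm1/2},1/[n]!]$. Conjugation by $g_1g_2g_1$ interchanges the two copies of the commutative algebra $E_2$ in $E_3$. So there is a surjection $\phi:A_4^{(3)}\to E_3$ which is the identity on the first copy of $E_3$, and this conjugation on the second.

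Over $\CK$, the simple $E_4$-module belonging to $V_\nu$ restricts to the sum of the simple $E_3$-modules belonging to the $V_\mu$ of the appropriate parity with $|\nu-n|\le\mu\le\min(\nu+n,3n)$. Only the modules with $\mu=n$ and $\mu=3n$ occur alone. Since $n<3n-2<3n$, the map $\phi$ does not factor through $E_4$.

The image of $(\eta,\phi)$ is therefore a finitely generated $R_0$-module whose rank exceeds that of $E_4$. The construction of $A_4^{(3)}$ commutes with base change, so $\dim A_4^{(3)}>\dim E_4$ over every field.
\end{proof}

The remaining obstruction comes from the Jones-Wenzl relation in the semisimple quotient of the Temperley-Lieb algebra (cf. \cite{GW}).

\begin{prop}
Suppose that $\ell$ is finite, $s=\ell-2-n\ge1$, and $r=\lceil(\ell-1)/s\rceil\ge5$. Then $\eta:A_r^{(r-1)}\to E_r$ is not injective.
\end{prop}
\begin{proof}
Here $\ell\le2n$. Write $\overline{\End}$ for endomorphisms in the semisimple quotient of $\CT$. In that category $V\cong V_{\ell-2}V_s$, and $V_{\ell-2}$ is invertible. Collecting the invertible factors by means of the braiding gives isomorphisms $\overline{\End}(V^k)\cong\overline{\End}(V_s^k)$ which are compatible with tensor products.

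For $k<r$ we have $sk\le\ell-2$, so that $\overline{\End}(V_s^k)=\End(V_s^k)$. We obtain a homomorphism $A_r^{(r-1)}\to\End(V_s^r)$, which is surjective by Lemma \ref{polygon}. It kills $\varepsilon\ot1$, where $\varepsilon\in E_2$ projects onto a maximal negligible summand.

On the other hand $\add((\varepsilon V^2)V^{r-2})=\CN[nr]$. The quotient of $E_r$ by the ideal generated by $\varepsilon\ot1$ is therefore $\overline{\End}(V^r)\cong\overline{\End}(V_s^r)$. This has smaller dimension than $\End(V_s^r)$, because $V_s^r$ has the negligible summand $T(sr)$.
\end{proof}

\section{The case $r=4$}

In this section $R=\CK$, and we prove Theorem \ref{explicit}. Since $E_2=\CK[g_1]$, Lemma \ref{polygon} shows that $A_r^{(3)}$ is generated by the $g_i$. The translates of $\Phi$ to other intervals are conjugate to $\Phi$ by braids. By Theorem \ref{main}(1), it therefore suffices to take $r=4$.

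\subsection{Some identities}
Let $P_j^{(h)}$ be the projection to the $\theta_j$-eigenspace of $g_h$. Call $x$ \emph{tridiagonal for $g_h$} if $P_i^{(h)}xP_j^{(h)}=0$ whenever $|i-j|>1$. For such $x$, the equation $\theta_{j+1}/\theta_j=-q^{2j+2}$ gives
\begin{equation}\label{tri}
\begin{aligned}
S_h(x)&:=xC_{h,h+1}+q^{-1}g_hxg_h^{-1}+q\,g_h^{-1}xg_h\\
&=C_{h,h+1}x+q\,g_hxg_h^{-1}+q^{-1}g_h^{-1}xg_h=\sum_jy_jP_j^{(h)}xP_j^{(h)},
\end{aligned}
\end{equation}
where $y_j=\chi_{2j}+[2]=(q^j+q^{-j})(q^{j+1}+q^{-j-1})$.

Put $P_j=P_j^{(2)}$, $u=C_{12}$ and $v=C_{34}$. From now on $E_2$ denotes the copy on strands $2,3$. In the copy of $E_3$ on strands $2,3,4$, let $F^+$ be the span of the elements with at most one opening of the last band. Let $F^-$ be its mirror image on strands $1,2,3$. We have
\[
P_i(F^+/E_2)P_j\cong\Hom(V_{2j},V_{2i}V_2).
\]
This space has dimension $1$ if $|i-j|\le1$ and $(i,j)\neq(0,0)$, in which case we call $i,j$ \emph{adjacent}. Otherwise it is zero.

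The double braiding of $X$ and $V$ lies in $\End(XV)$, which is spanned by $1$ and $b$. Hence $v\in F^+$, and likewise $u\in F^-$. In particular both are tridiagonal for $g_2$. Resolving two crossings gives the Askey-Wilson relations (cf. \cite{CPVZ,CL})
\begin{equation}\label{aw}
\begin{aligned}
S_2(u)&=S_1(C_{23})=\chi(C_{123}+\chi),\\
S_2(v)&=S_3(C_{23})=\chi(C_{234}+\chi).
\end{aligned}
\end{equation}
The same resolution shows that $\eta(\Gamma)$ is the Casimir operator of $V^4$. Then (\ref{cross}) gives $\eta(\Phi)=0$. We work in $A=A_4^{(3)}/(\Phi)$.

For adjacent $i,j$, the element $P_ivP_j$ spans $P_i(F^+/E_2)P_j$. For $i=j$ this follows from (\ref{aw}), since $C_{234}$ is not scalar on $V_{2j}V$. For $i\neq j$, its vanishing would make the simple $E_3$-module $\Hom(V,V^3)$ reducible, since $E_2$ and $v$ generate $E_3$. The same holds for $u$ and $F^-$.

By (\ref{aw}), $C_{123}$ lies in the $\CK[g_1]$-bimodule generated by $1$ and $C_{23}$. It is thus tridiagonal for $g_3$, and the definition of $\Gamma$ reads
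\begin{equation}\label{Gamma}
S_3(C_{123})=\chi(\Gamma+u).
\end{equation}
So $\Gamma$ commutes with $g_1$ and $g_3$.

Let $\delta=g_3g_2g_1$ and $\rho(x)=\delta^{-1}x\delta$. As for the band generators of \cite{BKL}, the braid relations show that $\rho$ permutes the $C_I$ by adding $1$ to the indices modulo $4$. Since $\rho^2$ fixes the expression $\Phi-[2]\Gamma$, the element $\Gamma$ commutes with $\delta^2$ in $A$. It therefore commutes with the half twist $\delta^2g_1^{-1}g_3$. Denote conjugation by the half twist by $x\mapsto\bar x$. Then $\bar g_h=g_{4-h}$, $\bar u=v$ and $\bar\Gamma=\Gamma$.

Put $\tau=C_{134}=g_1^{-1}C_{234}g_1$ and $w=C_{14}$. Then
\[
C_{124}=g_2^{-1}\tau g_2,\qquad g_3^{-1}C_{123}g_3=\bar\tau,\qquad C_{24}=g_2^{-1}vg_2,
\]
and $w,\bar w$ commute with $g_2$.

\subsection{Proof of Theorem \ref{explicit}}
Consider the subspaces
\[
M=F^-F^++F^+F^-,\qquad M_0=F^-+F^+
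\]
of $A$. It is enough to show that $\eta$ is injective on $M$. To see this, take $m=3$ and $W_0=VX^{2n-1}$ in \S\ref{setup}. By the mirror image of Lemma \ref{seam}, $\End(W_0)$ is generated by $\End(X^{2n-1})$, which commutes with $\beta$, and a blob $b'$ on the left. Now $b'\ot1_X$ is a matrix over $F^-$, and $\beta$ is a matrix over $F^+$. Their commutator has entries in $M\cap\ker\eta$. So injectivity on $M$ gives (\ref{natural}), and Proposition \ref{good} applies.

The diagram basis shows that $\eta$ is injective on $M_0$. Fix $i,j$. The space $M_{ij}=P_i(M/M_0)P_j$ is spanned by
\[
x_k=P_iuP_kvP_j,\qquad\bar x_k=P_ivP_kuP_j,
\]
where $k\le n$ is adjacent to both $i$ and $j$. Modulo $\eta(M_0)$, their images lie in $\Hom(V_{2j},V_2V_{2i}V_2)$. There they are non-zero multiples of the vectors with internal label $2k$ in two bases of trivalent trees \cite{KL}. In particular the images of the $x_k$ are linearly independent.

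\smallskip
\noindent\emph{The case $|i-j|\ge2$ or $ij=0$.} There is at most one $k$, and $uv=vu$ gives $x_k=\bar x_k$ in $M_{ij}$. So $\eta$ is injective on $M_{ij}$.

\smallskip
In the other cases put $\gamma=P_i\Gamma P_j$ and $\omega_k=\theta_i\theta_j\theta_k^{-2}$. Write $\equiv$ for congruence modulo
\[
P_i(M_0+\CK\tau+\CK\bar\tau+\CK w+\CK\bar w)P_j.
\]
By (\ref{tri}), (\ref{Gamma}) and its conjugate under the half twist, the $(i,j)$ components of $C_{123}v$, $vC_{123}$, $C_{234}u$ and $uC_{234}$ are all congruent to $\chi\gamma$. With (\ref{aw}), this yields
\begin{equation}\label{first}
x_k\equiv\bar x_k\equiv\chi^2y_k^{-1}\gamma\qquad\text{for }k\in\{i,j\}.
\end{equation}
The relation $P_i\Phi P_j=0$ gives
\begin{equation}\label{second}
\sum_k(\omega_k-q^2)x_k+[2]\gamma\equiv0.
\end{equation}

\smallskip
\noindent\emph{The case $\{i,j\}=\{h,h+1\}$ with $h\ge1$.} We have
\[
\frac{\omega_h-q^2}{y_h}+\frac{\omega_{h+1}-q^2}{y_{h+1}}=-\frac{q^{h+2}+q^{-h}}{q^{h+1}+q^{-h-1}}=-q.
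\]
So (\ref{first}) and (\ref{second}) give $([2]-q\chi^2)\gamma\equiv0$. Hence $\gamma$ and all the $x_k,\bar x_k$ are congruent to zero. As $P_iwP_j=P_i\bar wP_j=0$, we get $\dim M_{ij}\le2$. The images of $x_h$ and $x_{h+1}$ are independent, so $\eta$ is injective on $M_{ij}$.

\smallskip
\noindent\emph{The case $i=j\ge1$.} We first show that $\Gamma$ is central. Conjugating (\ref{aw}) by $g_1$ gives $S_3(C_{13})=\chi(\tau+\chi)$. Eliminate $g_3^{-1}C_{13}g_3$ between the two expressions in (\ref{tri}). This shows that $\tau\in M+\CK w$, and hence that $\Gamma\in M+\CK w+\CK\bar w$. The off-diagonal components of $\Gamma$ therefore lie in $M\cap\ker\eta$, and vanish by the previous cases. So $\Gamma$ commutes with $g_2$, and is central.

Applying $\rho^{-1}$ to (\ref{Gamma}) now gives $S_2(C_{124})=\chi(\Gamma+w)$. Thus $P_j\tau P_j$ and $P_j\bar\tau P_j$ lie in
\[
U=P_j(M_0+\CK\Gamma+\CK w+\CK\bar w)P_j.
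\]
By (\ref{first}), so does $x_j$. The relations $\Phi=0$ and $\overline{\rho(\Phi)}=0$ then show that
\[
\sum_{k=j\pm1}(\omega_k-q^2)x_k\in U,\qquad\sum_{k=j\pm1}(\omega_k^{-1}-q^{-2})x_k\in U,
\]
where $x_{n+1}=0$. The scalars $\omega_{j-1}=q^{4j}$, $\omega_{j+1}=q^{-4j-4}$ and $q^2$ are distinct, so this system is non-singular. Hence all $x_k$ lie in $U$. Since $\overline U=U$, so do all $\bar x_k$, and $\dim M_{jj}\le3$.

If $j<n$, the images of $x_{j-1},x_j,x_{j+1}$ are independent. If $j=n$, those of $x_{n-1},x_n,\bar x_n$ are independent. Indeed, expand the image of $\bar x_n$ in the basis of trees corresponding to the $x_k$. Up to a non-zero factor, the coefficient of the tree with label $2n+2$ is a $6j$-symbol containing the degenerate triple $(2,2n,2n+2)$. The sum which evaluates such a symbol has a single term \cite{KL}, and so is non-zero. In both cases $\eta$ is injective on $M_{jj}$, and the theorem is proved.\qed

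\section{Some consequences}

\subsection{The braid group algebra}
Surjectivity of the braid group action at roots of unity was left open for $n>2$ in \cite[\S1.2]{ALZ}.

\begin{cor}\label{braid}
Let $R$ be a field with $\ell>n$. Suppose that $\chi\neq0$ and that $\theta_0,\dots,\theta_n$ are distinct. Then the braid group algebra maps onto $E_r$ for all $r$, and the kernel is generated by its intersection with the braid group algebra on the first $d(n,\ell)$ strands.
\end{cor}
\begin{proof}
Since $\dim E_2=n+1$, we have $E_2=R[g_1]$. Surjectivity follows from Lemma \ref{polygon}. The braid subgroups belonging to intervals of equal length are conjugate, so the second assertion follows from Theorem \ref{main}.
\end{proof}

\begin{rem}
If $\chi=0$, the copies of $E_2$ need not generate $E_r$. Take $R=\C$, $n$ even and $\ell=2n+2$. In the semisimple quotient of $\CT$ we have $V_{2n}V\cong V$, so that $V_0$ and $V_{2n}$ each occur once in $V^3$. This gives two distinct characters of $E_3$. In both, each copy of $E_2$ acts through the summand $V$ of $V^2$. Thus the generation conjecture stated after \cite[Theorem 1.1]{FP} fails at these values of $q$.
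\end{rem}

\subsection{The algebra $P_r(q)$}
Let $n=2$, and let $\CA_q$ be the localisation of $\C[q^{\pm1}]$ at $[2]$, $[3]$ and $q^2+q^{-2}$. In \cite[\S8]{LZ2}, $P_r(q)$ is defined as the quotient of the BMW algebra over $\CA_q$ by an element $\Phi_q$ on four strands, and it is asked whether $P_r(q)$ is free and whether it is cellular.

We need two facts from \cite[\S7.2]{LZ2}. The element $\Phi_q$ acts as zero on $V^4$. Its image in the Hecke algebra quotient $H_r(q^2)$ is $-\varphi^2(q^2-g_1)(q^2-g_3)$, where $\varphi=q^2-1+q^{-2}$; the coefficient $\varphi^2$ appears there as $1+(1-q^2)^2+(1-q^{-2})^2$.

\begin{cor}
If $r!>9^r$, then $P_r(q)$ is not free over $\CA_q$, and hence not cellular. Over $\CA_q[\varphi^{-1}]$, it is isomorphic to $E_r$ for all $r$, and hence is free and cellular.
\end{cor}
\begin{proof}
Specialise $q$ to a complex point of $\CA_q[\varphi^{-1}]$. Then $\chi=[2]\varphi\neq0$, and $E_2$ is spanned by $1$, $g_1$ and the BMW generator $e_1$. By Lemma \ref{polygon}, $P_r(q)$ maps onto $E_r$.

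We also have $[3]_{q^2}!\neq0$. The permutation module of $H_4(q^2)$ of shape $(3,1)$ is therefore a summand of that of shape $(2,2)$, since the composite of the lowering and raising maps has eigenvalues $[2]_{q^2}$ and $[2]_{q^2}[3]_{q^2}$. It follows that the ideal generated by $(q^2-g_1)(q^2-g_3)$ contains the sign-twisted Murphy basis elements of shapes $(2,2)$, $(3,1)$ and $(4)$ (see \cite{Ma}). There are $14$ of these. So $\dim P_4(q)\le105-14=91=\dim E_4$, and $P_4(q)=E_4$.

Thus $P_r(q)$ is a quotient of $A_r^{(4)}=E_r$, and so equals $E_r$ at every such point. Since $P_r(q)$ is a finitely generated module and $E_r$ is free, Nakayama's lemma gives the isomorphism over $\CA_q[\varphi^{-1}]$. Cellularity is then \cite[Theorem 1.1]{ALZ}.

In particular the generic rank of $P_r(q)$ is at most $9^r$. At a zero of $\varphi$, however, $P_r(q)$ maps onto $H_r(q^2)$, which has dimension $r!$.
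\end{proof}

\subsection{Some open problems}
The following questions are not settled here.
\begin{enumerate}
\item Theorem \ref{main} reduces the relations of $E_r$ to the multiplication table of $E_{d(n,\ell)}$, but the short list in Theorem \ref{explicit} is proved only for generic $q$. Find such a list at each special value of $q$.
\item Decide whether, when $d(n,\ell)>4$, the relations on four strands and one Jones-Wenzl relation on $d(n,\ell)$ strands suffice.
\item Extend Theorem \ref{main} to the tilting modules $T(n)$ with $n\ge\ell$.
\end{enumerate}

\end{document}
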